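\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\OO{\mathcal O}\def\kk{\mathbf k}\def\ee{\mathbf e}\def\ii{\mathrm i}
\def\ep{\varepsilon}\def\reg{\mathrm{reg}}
\def\ip#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Volume formulas in unit rank one]{Witten's volume formula for root sets over rings of unit rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komori, Matsumoto and Tsumura evaluated the Weyl group symmetric sums of zeta values attached to a root set. We weight each term by arbitrary powers of the $p$-adic absolute values of its linear factors, and show that the sum is a power of $\pi$ times a rational function. With two primes this fails for every irreducible root system of rank at least two. We then prove the volume formula over $\Z[1/p]$ and over the integers of any real quadratic field. In the quadratic case the value is a rational multiple of a power of $\pi$ divided by the square root of the discriminant, as in the Klingen--Siegel theorem, and we give a finite formula for it.
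\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mathbb N_0$ is the set of non-negative integers, $v_p$ and $|\cdot|_p$ are the $p$-adic valuation and absolute value, and $\ee(x)=e^{2\pi\ii x}$.

Let $\Delta$ be an irreducible reduced crystallographic root system of rank $r$ in a Euclidean space $V$, with positive roots $\Delta_+$, Weyl group $W$, weight lattice $P$ and coroot lattice $Q^\vee$. We abbreviate $\ip{\alpha^\vee}{\lambda}$ to $\alpha(\lambda)$, and call $\lambda$ \emph{regular} if no $\alpha(\lambda)$ vanishes. For $\kk=(k_\alpha)\in\mathbb N_0^{\Delta_+}$ put $\Delta^*=\{\alpha\mid k_\alpha>0\}$ and $\kappa=\sum k_\alpha$. Let $\Phi(\lambda)=\prod_{\alpha}\alpha(\lambda)^{-k_\alpha}$ for regular $\lambda$, and $\Phi(\lambda)=0$ otherwise. The series
\[
S(\kk,y)=\sum_{\lambda\in P}\ee(\ip y\lambda)\Phi(\lambda)\qquad(y\in V)
\]
is a signed sum over $W$ of values of the zeta-function of $\Delta$. Komori, Matsumoto and Tsumura \cite[Theorem 3.9]{KMT1} proved that, if $k_\alpha\ge2$ on the root set $\Delta^*$ and the series converges absolutely, then
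\begin{equation}\label{KMT}
S(\kk,y)=(-1)^{|\Delta_+|}\,\mathcal P_{\Delta^*}(\kk,y;\Delta)\prod_{\alpha\in\Delta^*}\frac{(2\pi\ii)^{k_\alpha}}{k_\alpha!},
\end{equation}
where $\mathcal P_{\Delta^*}$ is an explicit generalized Bernoulli function. In particular $S(\kk,y)\in\Q\cdot(2\pi\ii)^\kappa$ for rational $y$. The case $\Delta^*=\Delta_+$ gives Witten's volume formula \cite{Wi,Za}. The long roots of $C_r$ give the formula of Hoffman \cite{Ho} and Zagier \cite{Za} for the multiple zeta value $\zeta(2k,\dots,2k)$.

Formulas of this kind hold for all rational hyperplane arrangements (see Szenes \cite{Sz}, Gunnells and Sczech \cite{GS}, and \cite{KMT2}), and sums over parts of $W$ are treated in \cite{KMT3}. They allow $\Phi$ to be twisted by a periodic function.

Our first aim is to allow the non-periodic twists $\prod_\alpha T_\alpha^{v_p(\alpha(\lambda))}$, familiar from Igusa's local zeta-functions \cite{Ig}. Formula \eqref{KMT} evaluates each Taylor coefficient of the twisted series separately. We show that the whole series is $(2\pi\ii)^\kappa$ times a rational function (Theorem \ref{T1}), and that one prime is the exact limit (Theorem \ref{T2}).

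Our second aim is to replace $\Z$ by a ring with infinitely many units. We prove the volume formula for every ring of $S$-integers of a totally real field whose unit group has rank one (Theorem \ref{T3}). For example,
\begin{equation}\label{five}
\sum_{a+b+c=0}\frac1{(\text{odd part of }abc)^2}=5,
\end{equation}
where the sum is over coprime triples of non-zero integers up to sign. For a real quadratic field and $\Delta=A_1$ we recover the quadratic case of the Klingen--Siegel theorem \cite{Kl,Sh}. In every rank we express the value as a finite combination of Dedekind sums formed from the functions \eqref{KMT} (Theorem \ref{T4}). Other multiple zeta values over number fields have been defined by Horozov \cite{Hor} and Ai \cite{Ai}.

The results are stated in Section \ref{s3} and applied in Section \ref{s4}. After preparations in Section \ref{s5}, they are proved in Sections \ref{s6} and \ref{s7}.

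\section{Zeta values of root systems over rings of $S$-integers}

We always assume the following condition, which permits $k_\alpha=1$.
\begin{enumerate}
\item[(C)] The family in which each $\alpha^\vee$ is repeated $k_\alpha$ times is non-empty, and spans $V$ after any one of its members is removed.
\end{enumerate}
It is equivalent to the absolute convergence of $S(\kk,y)$. Sufficiency is part of Lemma \ref{L3}. If (C) fails, then all members but at most one vanish at some $\mu\in P\setminus\{0\}$, and $\sum_j|\Phi(\lambda+j\mu)|$ diverges for regular $\lambda$.

Let $\OO$ be either $\Z[1/p]$ or the ring of integers of a real quadratic field. Let $K\subset\R$ be its field of fractions, of degree $d$ and discriminant $D$. Put
\[
\Nm x=x|x|_p\quad(d=1),\qquad \Nm x=xx'\quad(d=2),
\]
where $x'$ is the conjugate of $x$. Let $\psi$ be a character of finite order of $P_\OO=P\otimes\OO$. Choose a totally positive unit $\ep>1$ of $\OO$ such that $\psi(\ep\lambda)=\psi(\lambda)$ for all $\lambda$. We define
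\begin{equation}\label{SO}
S_\OO(\kk,\psi)=\sum_{\lambda\in P_\OO^{\reg}/\ep^{\Z}}\psi(\lambda)\prod_{\alpha\in\Delta_+}\frac1{\Nm(\alpha(\lambda))^{k_\alpha}},
\end{equation}
where $P_\OO^{\reg}$ is the set of regular points. Replacing $\ep$ by $\ep^m$ multiplies the sum by $m$. Let $\zeta_\OO(\kk,\psi)$ be the part of \eqref{SO} in which $\alpha(\lambda)>0$ for all $\alpha\in\Delta_+$. The decomposition into Weyl chambers gives
\begin{equation}\label{Weyl}
S_\OO(\kk,\psi)=\sum_{w\in W}\Bigl(\prod_{\alpha\in\Delta_+\cap w\Delta_-}(-1)^{dk_\alpha}\Bigr)\zeta_\OO(w^{-1}\kk,\psi\circ w),
\end{equation}
where $\Delta_-=-\Delta_+$, $(w^{-1}\kk)_\alpha=k_{w\alpha}$ and $k_{-\alpha}=k_\alpha$.

We call $\lambda\in P\otimes K$ \emph{decomposable} if $\lambda=\mu+\nu$ with non-zero $\mu,\nu\in P\otimes K$ such that $\alpha(\mu)\alpha(\nu)=0$ for all $\alpha\in\Delta^*$.

\section{Fundamental formulas}\label{s3}

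For a prime $p$ and $\mathbf T=(T_\alpha)_{\alpha\in\Delta_+}$ with $|T_\alpha|\le1$, let
\[
S_p(\kk,y;\mathbf T)=\sum_{\lambda\in P^{\reg}}\ee(\ip y\lambda)\prod_{\alpha\in\Delta_+}\frac{T_\alpha^{v_p(\alpha(\lambda))}}{\alpha(\lambda)^{k_\alpha}}.
\]
This is $S(\kk,y)$ when every $T_\alpha=1$. A \emph{flat} is a non-empty intersection $F$ of $\Delta_+$ with a linear subspace. We put $T_F=\prod_{\alpha\in F}T_\alpha$.

\begin{thrm}\label{T1}
For $y\in Q^\vee\otimes\Q$ we have
\[
S_p(\kk,y;\mathbf T)\in(2\pi\ii)^\kappa\,\Q(\mathbf T).
\]
For some $M\ge1$, the denominator can be taken to be a product of factors $1-(p^{-j}T_F)^M$, where $F$ is a flat and $0\le j\le\kappa$.
\end{thrm}

\begin{thrm}\label{T2}
Let $r\ge2$, let all $k_\alpha$ be positive and even, and let $p\ne q$ be primes. Then there are $\alpha,\beta\in\Delta_+$ such that
\begin{equation}\label{two}
\sum_{\lambda\in P^{\reg}}\Phi(\lambda)\,T^{v_p(\alpha(\lambda))}U^{v_q(\beta(\lambda))}
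\end{equation}
is not a rational function of $T$ and $U$.
\end{thrm}

\begin{thrm}\label{T3}
The series \eqref{SO} converges absolutely if and only if no regular point is decomposable. In that case
\[
S_\OO(\kk,\psi)\in\Q\cdot\frac{(2\pi\ii)^{d\kappa}}{\sqrt D}.
\]
\end{thrm}

Now let $d=2$. For $n\ne0$ the map $\lambda\mapsto(\Tr\lambda,\Tr\ep^n\lambda)$ embeds $P_\OO$ in $P\times P$ with finite index. Hence the set $H_n$ of $(y_1,y_2)\in(V/Q^\vee)^2$ such that
\[
\psi(\lambda)=\ee\bigl(\ip{y_1}{\Tr\lambda}+\ip{y_2}{\Tr\ep^n\lambda}\bigr)\qquad(\lambda\in P_\OO)
\]
is finite and non-empty, and consists of rational points. Define the Dedekind sum
\begin{equation}\label{Rn}
R_n=\frac1{(2\pi\ii)^{2\kappa}|H_n|}\sum_{(y_1,y_2)\in H_n}S(\kk,y_1)S(\kk,y_2).
\end{equation}
It is an explicit rational number, by \eqref{KMT} or Lemma \ref{L3}. Let $m_1$ be the order of $\psi$. Choose $m_0\ge1$ such that $m_0Q^\vee$ lies in every lattice generated by $r$ independent coroots.

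\begin{thrm}\label{T4}
Let $d=2$ and $\ep\equiv1\pmod{m_0m_1}$, and suppose that \eqref{SO} converges absolutely. Put $\theta=\ep^{\kappa+r}$, and define $\Pi$ and the finitely many non-zero $c_n$ by
\[
\Pi(X)=\prod_{j=-\kappa-r}^{\kappa+r-1}(X-\ep^j)^{r+1},\qquad X(X-\theta)\Pi(X)=\sum_{n\ge1}c_nX^n.
\]
Then
\[
S_\OO(\kk,\psi)=\frac{(2\pi\ii)^{2\kappa}}{\theta^2\,\Pi(\theta)}\sum_{n\ge1}c_n(\ep^n-\ep^{-n})^{2\kappa+r}R_n.
\]
\end{thrm}

\begin{remark}
We do not settle whether Theorem \ref{T3} holds in unit rank at least two, for instance over $\Z[1/6]$ or a totally real cubic field. Theorem \ref{T2} suggests that it does not, but it does not prove the irrationality of any single value.
\end{remark}

\section{Volume formulas and multiple zeta values}\label{s4}

\begin{cor}
Let $k\ge1$. If $\varrho$ runs over the finite-dimensional irreducible representations of the complex simple Lie algebra of type $\Delta$, then
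\[
\sum_\varrho\frac{T^{v_p(\dim\varrho)}}{(\dim\varrho)^{2k}}\in\pi^{2k|\Delta_+|}\,\Q(T).
\]
Moreover
\[
\sum_{0<n_1<\dots<n_r}\frac{T_1^{v_p(n_1\cdots n_r)}\prod_{i<j}T_2^{v_p(n_j^2-n_i^2)}}{(n_1\cdots n_r)^{2k}}\in\pi^{2kr}\,\Q(T_1,T_2).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{T1} with $y=0$ and with $\kk$ even, taking $\kk$ and $\mathbf T$ to be $W$-invariant. All chambers then contribute equally. For the first assertion use Weyl's dimension formula. For the second, let $\Delta^*$ consist of the positive long roots of $C_r$.
\end{proof}

\begin{cor}\label{C2}
Let $\Delta_1$ be $\Delta$, or its set of long roots, or its set of short roots, and suppose that $\Delta_1$ is irreducible of rank $r$. If $\Delta^*=\Delta_1\cap\Delta_+$, then \eqref{SO} converges absolutely. If moreover $k_\alpha=k$ on $\Delta^*$ and $dk$ is even, then
\[
\zeta_\OO(\kk,1)\in\Q\cdot\pi^{dk|\Delta^*|}/\sqrt D.
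\]
\end{cor}

\begin{proof}
A decomposition $\lambda=\mu+\nu$ of a regular point splits $\Delta^*$ into the roots which are non-zero at $\mu$ and those which are non-zero at $\nu$. By irreducibility, some $\alpha$ of the first kind is not orthogonal to some $\beta$ of the second. The reflection of $\beta$ with respect to $\alpha$ is then non-zero at both $\mu$ and $\nu$, a contradiction. Now use Theorem \ref{T3} and \eqref{Weyl}.
\end{proof}

Note that odd $k$ is allowed over a real quadratic field.

\begin{example}
Let $\Delta=A_2$ and $\kk=(2,2,2)$. We sum over triples of non-zero integers with $a+b+c=0$. Partial fractions give
\[
\sum_{b\ne0,-a}b^{-2}(a+b)^{-2}=4\zeta(2)a^{-2}-6a^{-4}.
\]
Hence the sum of $(abc)^{-2}$ over the triples with $p^i\mid a$ is $D_i=\zeta(6)(14p^{-4i}-12p^{-6i})$. For $i\ge1$, the same sum over coprime triples up to sign is
\[
\frac{D_i-p^{-6}D_{i-1}}{2\zeta(6)(1-p^{-6})}=\frac{7p^{4-4i}}{p^4+p^2+1}.
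\]
Summing over all coprime triples up to sign, we obtain
\[
\sum\frac{T^{v_p(abc)}}{(abc)^2}=1+\frac{21(T-1)}{(p^4+p^2+1)(1-p^{-4}T)}.
\]
The case $p=2$, $T=4$ is \eqref{five}.

If $\OO$ is principal, we may divide Theorem \ref{T3} for $A_2$ by the same theorem for $A_1$ with $k=6$. This shows that $\sum\Nm(abc)^{-2}$, taken over coprime triples in $\OO$ up to units, is rational. For $K=\Q(\sqrt5)$ a numerical summation gives about $7.7761$. This suggests the value $521/67$, which we have not verified exactly.
\end{example}

\section{Generating functions of cones}\label{s5}

The three lemmas of this section are essentially known; see \cite{Sh,So} for the first and \cite{KMT2,Sz} for the others. We prove them in the form we need.

For a basis $l=(l_1,\dots,l_N)$ of $\Q^N$, we call $1/\prod_j\ip{l_j}z$ its \emph{simple fraction}. Let $\chi$ be a linear combination of indicator functions of cosets of lattices in $\Q^N$. Let $\phi\in\R^N$ lie on no rational hyperplane. Choose $m\ge1$ such that all $ml_j$ are periods of $\chi$, and put
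\begin{equation}\label{Psi}
\Psi(l;\chi,\phi;z)=\frac{\sum_\xi\chi(\xi)e^{\ip\xi z}}{|\det l|\prod_j(1-e^{m\ip{l_j}z})}.
\end{equation}
Here $\xi$ runs over the points such that $\xi+c\phi\in\sum_j(0,m)l_j$ for all small $c>0$. When all $\Re\ip{l_j}z<0$, expanding the denominator gives a sum over the cone spanned by $l$, so $\Psi$ is independent of $m$. It depends on $\phi$ only through the signs of the coordinates of $\phi$ in the basis $l$. For $g\in GL_N(\Q)$ we have
\begin{equation}\label{equi}
\Psi(gl;\chi,\phi;z)=|\det g|^{-1}\Psi(l;\chi\circ g,g^{-1}\phi;{}^tgz).
\end{equation}
Near $z=0$ we can write $\Psi=\sum_{\nu\ge0}\Psi^{(\nu)}$, where $\Psi^{(\nu)}\prod_j\ip{l_j}z$ is a homogeneous polynomial of degree $\nu$. Its coefficients are rational if $\chi$ is $\Q$-valued.

\begin{lem}\label{L1}
For fixed $\chi$ and $\phi$, every linear relation among simple fractions also holds among the corresponding functions $\Psi$, and hence among the $\Psi^{(\nu)}$.
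\end{lem}

\begin{proof}
We may assume that $\chi$ is the indicator function of $y+\Z^N$. Fix a generic $z$, and regard \eqref{Psi} as a function of $y\in\R^N/\Z^N$. Its Fourier coefficient at $\lambda\in\Z^N$ is
\begin{equation}\label{Four}
1\Big/\prod_j\ip{l_j}{2\pi\ii\lambda-z}.
\end{equation}
This follows by integration over the cone when all $\Re\ip{l_j}z<0$, and by analytic continuation in general. So the relation holds for almost all $y$. The functions are continuous off a locally finite union of rational affine hyperplanes, and their value at any $y$ is the limit of their values at $y+c\phi$ as $c\to0+$. Therefore the relation holds for all $y$.
\end{proof}

\begin{lem}\label{L2}
Let $L_1,\dots,L_s$ be affine forms on $\C^N$ whose linear parts span the dual space. Suppose that no subfamily with dependent linear parts has a common zero. Then
\[
\frac1{L_1\cdots L_s}=\sum_B\frac1{\prod_{j\notin B}L_j(z_B)\prod_{j\in B}L_j},
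\]
where $B$ runs over the index sets whose linear parts form a basis, and $z_B$ is the common zero of the $L_j$ with $j\in B$.
\end{lem}

\begin{proof}
A minimal dependent subfamily satisfies an identity $\sum c_jL_j=1$. Multiplying by it removes one factor from each resulting denominator without changing the span. Repeating this, we reach a linear combination of the $1/\prod_{j\in B}L_j$. Each coefficient is found by multiplying by $\prod_{j\in B}L_j$ and evaluating at $z_B$.
\end{proof}

Let $\mathcal C$ be the operation of taking the coefficient of $\tau_1\cdots\tau_\kappa$ in a polynomial in $\tau=(\tau_1,\dots,\tau_s)$. We extend it in any way to a linear map $\Q(\tau)\to\Q$, and then to $\C\otimes\Q(\tau)$.

\begin{lem}\label{L3}
Let $l_1,\dots,l_s\in\Q^N\setminus\{0\}$ and $1\le\kappa\le s$. Suppose that $l_1,\dots,l_\kappa$ span $\Q^N$ after any one of them is removed. Let $f(\lambda)=\sum_{\xi\in\Q^N/\Z^N}\chi(\xi)\ee(\ip\xi\lambda)$ be a periodic function on $\Z^N$. Then
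\begin{multline*}
\frac1{(2\pi\ii)^\kappa}\sum_{\substack{\lambda\in\Z^N\\ \ip{l_j}\lambda\ne0\ (j\le s)}}\frac{f(\lambda)}{\ip{l_1}\lambda\cdots\ip{l_\kappa}\lambda}\\
=\sum_J\sum_{B\subset J}\mathcal C\left(\frac{\Psi^{(\kappa)}(l_B;\chi,\phi;z_B)\prod_{j\in J}\tau_j}{\prod_{j\in J\setminus B}(\ip{l_j}{z_B}-\tau_j)}\right),
\end{multline*}
and the series converges absolutely. Here $\{1,\dots,\kappa\}\subset J\subset\{1,\dots,s\}$, the family $l_B=(l_j)_{j\in B}$ is a basis, and $z_B$ is defined by $\ip{l_j}{z_B}=\tau_j$ for $j\in B$.
\end{lem}

\begin{proof}
We may take $f(\lambda)=\ee(\ip y\lambda)$. For small $\tau$ consider
\[
G_J=\sum_{\lambda\in\Z^N}\ee(\ip y\lambda)\prod_{j\in J}\frac{\tau_j}{2\pi\ii\ip{l_j}\lambda-\tau_j}.
\]
For each $\lambda$, choose a basis $B\subset\{1,\dots,\kappa\}$ which omits an index $j\le\kappa$ with $|\ip{l_j}\lambda|$ maximal. The term is then $O(\prod_{j\in B}(1+|\ip{l_j}\lambda|)^{-1-1/N})$, and so is the term of the series in the statement. Hence both converge absolutely, and $G_J$ is holomorphic in $\tau$ and continuous in $y\in\R^N$. For generic $\tau$, Lemma \ref{L2} and \eqref{Four} show that the two sides of
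\[
G_J=\sum_{B\subset J}\frac{\Psi(l_B;\chi,\phi;z_B)\prod_{j\in J}\tau_j}{\prod_{j\in J\setminus B}(\ip{l_j}{z_B}-\tau_j)}
\]
have the same Fourier coefficients in $y$. As in Lemma \ref{L1}, they agree everywhere. The $j$-th factor in $G_J$ is $-1$ if $\ip{l_j}\lambda=0$, and is $\tau_j/(2\pi\ii\ip{l_j}\lambda)+O(\tau_j^2)$ otherwise. The lemma follows on taking the coefficient of $\tau_1\cdots\tau_\kappa$ in $\sum_JG_J$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix a total order on $\Delta_+$. For $\lambda\in P^{\reg}$, list the positive roots by decreasing $v_p(\alpha(\lambda))$, breaking ties by the fixed order. Let $\gamma_i$ be the first root in the list outside the span of $\gamma_1,\dots,\gamma_{i-1}$. We treat separately the $\lambda$ which give each basis $(\gamma_1,\dots,\gamma_r)$. Let $F_i$ be the flat spanned by $\gamma_1,\dots,\gamma_i$, and $F_0=\emptyset$. Write
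\[
\gamma_i(\lambda)=p^{a_i}u_i,\qquad p\nmid u_i,\qquad a_i=n_i+\dots+n_r,\qquad n_i\ge0.
\]
For $\alpha\in F_i\setminus F_{i-1}$ we have $\alpha(\lambda)=p^{a_i}x_\alpha$, where
\[
x_\alpha=\sum_{j\le i}c_{\alpha j}p^{a_j-a_i}u_j
\]
with fixed rational $c_{\alpha j}$. A pair $(n,u)\in\mathbb N_0^r\times\Z^r$ arises in this way exactly when the following conditions hold:
\begin{itemize}
\item the corresponding $\lambda$ lies in $P$, and $p\nmid u_i$ for all $i$;
\item for $i<r$, either $n_i>0$ or $\gamma_i$ precedes $\gamma_{i+1}$ in the fixed order;
\item for $\alpha\in F_i\setminus F_{i-1}$ we have $v_p(x_\alpha)\le0$, with strict inequality if $\alpha$ precedes $\gamma_i$ in the fixed order.
\end{itemize}
These conditions force $\lambda$ to be regular, and leave finitely many possibilities for the $v_p(x_\alpha)$. The conditions, these valuations and $\ee(\ip y\lambda)$ depend only on the residues of the $u_i$ and the $p^{n_i}$ modulo a fixed integer. So $S_p$ is a finite sum of Laurent monomials in $\mathbf T$ times series
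\begin{equation}\label{piece}
\sum_{n\in\mathcal N}A(n)\prod_{i=1}^rT_{F_i}^{n_i},\qquad A(n)=\sum_{u\in\Z^r}f(u)\Phi(\lambda).
\end{equation}
Here $\mathcal N$ is defined by fixing the residues of the $p^{n_i}$. The function $f$ is periodic and independent of $n\in\mathcal N$, and vanishes when $\lambda$ is not regular.

We claim that, after enlarging the modulus, $A(n)$ is on each $\mathcal N$ a homogeneous polynomial of degree $\kappa$ in $p^{-a_1},\dots,p^{-a_r}$. Identify $\gamma^\vee=(\gamma_1^\vee,\dots,\gamma_r^\vee)$ with the standard basis of $\Q^r$, and put $\delta=\mathrm{diag}(p^{a_i})$, so that $\alpha(\lambda)=\ip{\delta\alpha^\vee}u$. Apply Lemma \ref{L3} with $s=\kappa$ to the vectors $\delta\alpha^\vee$, each repeated $k_\alpha$ times. The points $\delta z_B$ and the denominators in that lemma do not depend on $n$. It therefore suffices to consider
\begin{equation}\label{dl}
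\Psi^{(\kappa)}(\delta l;\chi,\phi;\delta^{-1}z)
\end{equation}
for finitely many fixed bases $l$. We are free to choose $\phi$ depending on $n$.

Suppose that two vectors of $l$ have their last non-zero coordinate in the same position. Scale both coordinates to $1$, and apply
\[
\frac1{XY}=\frac1{(X-Y)Y}-\frac1{X(X-Y)}
\]
to the two linear forms. This lowers the sum of the positions of the last non-zero coordinates. By Lemma \ref{L1} we may thus assume that $l_i\in\gamma_i^\vee+\sum_{j<i}\Q\gamma_j^\vee$ for all $i$. (This is the usual reduction to the Solomon--Tits basis of the Steinberg module.)

Then $\delta l_i=p^{a_i}g\gamma_i^\vee$, where $g$ is unipotent and upper triangular, and its entries are rational constants times monomials in the $p^{n_j}$. By \eqref{equi}, the function \eqref{dl} equals
\[
p^{-a_1-\dots-a_r}\,\Psi^{(\kappa)}\bigl(\gamma^\vee;\chi\circ g,g^{-1}\phi;(p^{-a_i}\ip{l_i}z)_i\bigr).
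\]
The matrices $g^{\pm1}$ have bounded denominators. Hence $\chi\circ g$ is supported on a fixed lattice, and depends only on the $p^{n_j}$ modulo a fixed integer. For each $n$, choose $\phi$ with positive coordinates decreasing so fast that $g^{-1}\phi$ has positive coordinates for each of the finitely many $g$ which occur. Then \eqref{dl} has the form
\[
\Theta\bigl(p^{-a_1}\ip{l_1}z,\dots,p^{-a_r}\ip{l_r}z\bigr)\Big/\prod_i\ip{l_i}z,
\]
where $\Theta$ is a homogeneous polynomial of degree $\kappa$ depending only on those residues. This proves the claim.

The sequence $p^{n}$ is eventually periodic modulo any integer. So each $\mathcal N$ is a finite disjoint union of products of single points and arithmetic progressions with a common difference $M$. Since $\prod_ip^{-j_ia_i}=\prod_ip^{-(j_1+\dots+j_i)n_i}$, summing the geometric series in \eqref{piece} gives a rational function with the stated denominator.

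Finally, by inclusion-exclusion, each Taylor coefficient of $S_p$ is an integral combination of the sums of $\ee(\ip y\lambda)\Phi(\lambda)$ over sublattices of finite index. These are averages of values of $S(\kk,\cdot)$ at rational points, and so lie in $\Q\cdot(2\pi\ii)^\kappa$ by Lemma \ref{L3}. The coefficients of the numerator therefore lie there too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\mu\in P\setminus\{0\}$ for which $e=\sum_{\gamma(\mu)\ne0}k_\gamma$ is least. Since $\Delta$ is irreducible and $r\ge2$, there are positive roots $\alpha\ne\beta$ which do not vanish at $\mu$. Put
\[
x_{ij}=p^{ei}\sum_{\substack{\lambda\in P\\ p^i\mid\alpha(\lambda),\ q^j\mid\beta(\lambda)}}\Phi(\lambda)\ge0,\qquad M_j=\limsup_{I\to\infty}\frac1I\sum_{i<I}x_{ij}.
\]
We show that, for large $j$, the sequence $(x_{ij})_i$ has small mean but does not stay small.

Take $\lambda_0\in P$ at which $\beta$ is the only vanishing positive root, scaled so that $\alpha(\lambda_0)=c\,\alpha(\mu)$ with $c\in\Z$. For large $i$ the point $\lambda=\lambda_0+c(p^i-1)\mu$ is regular, and $\Phi(\lambda)\gg p^{-ei}$. Also $p^i\mid\alpha(\lambda)$ and $(p^i-1)\mid\beta(\lambda)$. Taking $p^i\equiv1\pmod{q^j}$, we find a constant $c_0>0$ such that
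\begin{equation}\label{low}
\limsup_{i\to\infty}x_{ij}\ge c_0\qquad\text{for all }j.
\end{equation}

Next we prove that $x_{ij}$ is bounded and that $M_j\to0$. For regular $\lambda$, choose $\delta_\nu\in\Delta_+$ successively so as to minimize $|\delta_\nu(\lambda)|$ outside the span of $\delta_1,\dots,\delta_{\nu-1}$. The roots $\gamma$ outside the span $H$ of $\delta_1,\dots,\delta_{r-1}$ satisfy $|\gamma(\lambda)|\ge|\delta_r(\lambda)|\gg|\lambda|$, and their exponents add up to at least $e$. Hence
\[
\Phi(\lambda)\ll|\lambda|^{-e}(n_1\cdots n_{r-1})^{-2},\qquad n_\nu=\delta_\nu(\lambda).
\]

Suppose that $\alpha\in H$, and fix $a=\alpha(\lambda)$. Summing $|\lambda|^{-e}$ over $n_r$ gives $O(|a|^{1-e})$. Some $\delta_\nu$ occurring in $\alpha$ has $|n_\nu|\gg|a|$, and this $n_\nu$ is determined by $a$ and the others. So these points contribute $O(|a|^{-1-e})$ for each $a$, and $O(p^{-i})$ to $x_{ij}$.

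If $\alpha\notin H$, then $\lambda$ is determined by $m=p^{-i}\alpha(\lambda)$ and $n_1,\dots,n_{r-1}$. It contributes $O(|m|^{-e}(n_1\cdots n_{r-1})^{-2})$ to $x_{ij}$. Thus $x_{ij}$ is bounded, and
\[
M_j\ll\sum_{(\delta_\nu)}\ \sum_{m,n_1,\dots,n_{r-1}\ne0}\frac{d_j}{|m|^e(n_1\cdots n_{r-1})^2}.
\]
Here $d_j$ is the upper density of those $i$ for which the point $\lambda$ with these coordinates lies in $P^{\reg}$ and satisfies $q^j\mid\beta(\lambda)$. For fixed coordinates we have $\beta(\lambda)=b_1p^i+b_0$ with rational $b_0,b_1$. If $b_1=0$, then $d_j=0$ for large $j$. If $b_1\ne0$, any two such values $i_1,i_2$ satisfy $v_q(p^{i_1}-p^{i_2})\ge j-v_q(b_1)$, so $d_j\to0$. By dominated convergence, $M_j\to0$.

Now suppose that \eqref{two} is rational. It is continuous on the closed bidisc, so its reduced denominator is divisible by neither $T-1$ nor $U-1$. Its restrictions to $T=1$ and to $U=1$ are therefore rational. From $\sum_{i\le v}T^i=(1-T^{v+1})/(1-T)$ it follows that $\sum x_{ij}T^iU^j$ is rational. Hence the functions $\sum_ix_{ij}T^i$ are rational, and their poles lie in one finite set, of size $h$ say. By boundedness,
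\[
x_{ij}=\sum_\eta b_{\eta j}\eta^i+o(1)\qquad(i\to\infty),
\]
where $\eta$ runs over at most $h$ numbers of modulus one. The coefficient $b_{\eta j}$ is the mean of $x_{ij}\eta^{-i}$, so $|b_{\eta j}|\le M_j$. Thus $\limsup_ix_{ij}\le hM_j$, which contradicts \eqref{low} for large $j$.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{s7}

We begin with convergence. For both kinds of ring we have, uniformly in $Y>0$,
\begin{equation}\label{count}
\#\{x\in\OO\mid Y\le|x|<2Y,\ |\Nm x|\le B\}\ll B.
\end{equation}
For $d=1$ this is clear. For $d=2$, multiply by a unit to arrange $Y\asymp\sqrt B$.

\begin{lem}\label{gap}
Let $\lambda\in P_\OO^{\reg}$ be indecomposable, and suppose that $|\Nm\alpha(\lambda)|\le B$ for all $\alpha\in\Delta^*$, where $B\ge2$. Then the numbers $\log|\alpha(\lambda)|$, $\alpha\in\Delta^*$, differ by $O(\log B)$.
\end{lem}

\begin{proof}
Suppose that $|\alpha(\lambda)|\ge GY$ on a non-empty proper subset $J$ of $\Delta^*$, and $|\alpha(\lambda)|\le Y$ on its complement. Fix finitely many integral relations $\sum_{\alpha\in\Delta^*}c_\alpha\alpha^\vee=0$ which generate all linear relations. For each of them put
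\[
x=\sum_{\alpha\in J}c_\alpha\alpha(\lambda)=-\sum_{\alpha\notin J}c_\alpha\alpha(\lambda)\in\OO.
\]
The second expression gives $|x|\ll Y$. The first shows that $|x|_p$, respectively $|x'|$, is $O(B/(GY))$. Hence the integer $\Nm x$ is $O(B/G)$. If $G$ exceeds a suitable constant times $B$, then every such $x$ vanishes. In that case there is $\mu\in P\otimes K$ with $\alpha(\mu)=\alpha(\lambda)$ on $J$ and $\alpha(\mu)=0$ on $\Delta^*\setminus J$, and $\lambda$ is decomposable. So the ratio of two consecutive values of $|\alpha(\lambda)|$ is $O(B)$.
\end{proof}

\begin{proof}[Proof of the convergence criterion in Theorem \ref{T3}]
Let $\lambda=\mu+\nu$ be a decomposition of a regular point, scaled so that $\mu,\nu\in P_\OO$. All but finitely many of the points $\mu+\ep^j\nu$ are regular. They are inequivalent and give terms of the same modulus, so \eqref{SO} does not converge absolutely.

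Conversely, suppose that no regular point is decomposable. Consider the orbits with $B_\alpha\le|\Nm\alpha(\lambda)|<2B_\alpha$ for $\alpha\in\Delta^*$, where the $B_\alpha$ are powers of $2$, and put $B=2\max B_\alpha$. By Lemma \ref{gap}, they have representatives with all $\log|\alpha(\lambda)|=O(\log B)$. Remove from the family in (C) one member with $B_\alpha$ maximal, and choose a basis $A$ from the rest. By \eqref{count} there are $O((\log B)^r\prod_{\alpha\in A}B_\alpha)$ such orbits, and they contribute $O((\log B)^r/B)$. For each $B$ there are $O((\log B)^{|\Delta^*|})$ choices of $(B_\alpha)$. Hence the series converges absolutely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $d=1$]
Let $\ep=p^M$, and write $\psi(\lambda)=\ee(\ip y\lambda)$ on $P$, with $y$ rational. The part of $S_p$ with $\lambda\notin pP$ is
\[
S^*(y;\mathbf T)=S_p(\kk,y;\mathbf T)-p^{-\kappa}T_{\Delta_+}S_p(\kk,py;\mathbf T).
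\]
The points $p^a\lambda$ with $0\le a<M$ and $\lambda\in P^{\reg}\setminus pP$ represent the orbits. So $S_\OO(\kk,\psi)$ is the value at $s=1$ of the power series $\sum_{a<M}S^*(p^ay;(sp^{k_\alpha})_\alpha)$, which converges absolutely for $|s|\le1$. By Theorem \ref{T1}, this series belongs to $(2\pi\ii)^\kappa\Q(s)$.
\end{proof}

From now on $d=2$, no regular point is decomposable, and $t=\ep^n$. Replacing $\ep$ by a power, we may assume that $\ep\equiv1\pmod{m_0m_1}$. By \eqref{Rn} and the orthogonality of characters,
\begin{equation}\label{Rsum}
R_n=\frac1{(2\pi\ii)^{2\kappa}}\sum_{\lambda\in P_\OO}\psi(\lambda)\,\Phi(\Tr\lambda)\,\Phi(\Tr t\lambda).
\end{equation}
The substitution $\lambda\mapsto t^{-1}\lambda$ shows that $R_{-n}=R_n$.

\begin{lem}\label{limit}
We have $\displaystyle\lim_{n\to\infty}\ep^{\kappa n}R_n/n=(2\pi\ii)^{-2\kappa}S_\OO(\kk,\psi)$.
\end{lem}

\begin{proof}
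Only regular $\lambda$ contribute to \eqref{Rsum}. For $x\ne0$,
\[
t^{-1}\Tr(\ep^{-j}x)\Tr(\ep^{n-j}x)=xx'(1+\ep^{-2j}x/x')(1+\ep^{-2(n-j)}x'/x).
\]
Hence a single orbit contributes to $(2\pi\ii)^{2\kappa}t^\kappa R_n$ its term in \eqref{SO} multiplied by $\sum_{j\in\Z}h_1(j)h_2(n-j)$. Here $h_1$ and $h_2$ depend only on the chosen representative, and differ from the indicator function of $\mathbb N_0$ by summable sequences. The multiplier is therefore $n+O(1)$. It remains to bound the tail uniformly in $n$.

Let $t\ge2$. For $x\in\OO$ with $a=\Tr x\ne0$ and $b=\Tr tx\ne0$, put $\nu(x)=|ab|/t$. The non-zero terms of $(2\pi\ii)^{2\kappa}t^\kappa R_n$ have modulus $\prod\nu(\alpha(\lambda))^{-k_\alpha}$. Solving for $x$ and $x'$ gives $|x|\ll|b|/t+|a|/t^2$ and $|x'|\ll|a|+|b|/t$. Since $|a|,|b|\ge1$, we get $|x|\ll\nu(x)$, $|x'|\ll t\nu(x)$ and $1\le|xx'|\ll\nu(x)+\nu(x)^2$. Hence
\begin{equation}\label{nu}
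\nu(x)\gg1,\qquad|\Nm x|\ll\nu(x)^2,\qquad\frac1{t\nu(x)}\ll|x|\ll\nu(x).
\end{equation}

Moreover \eqref{count} remains true, uniformly in $n$, with $\nu(x)$ in place of $|\Nm x|$. Indeed, if $|\Tr\xi|\ge\frac12\max(|\xi|,|\xi'|)$ for both $\xi=x$ and $\xi=tx$, then $|\Nm x|\le4\nu(x)$ and \eqref{count} applies. Otherwise $\frac12|\xi|<|\xi'|<2|\xi|$ for $\xi=ux$, where $u=1$ or $u=t$. Estimating the other trace, we get $\nu(x)\ge|\xi\Tr\xi|/4$. Here $|\xi|\asymp uY\gg1$. So $\Tr\xi$ takes $O(B/(uY))$ non-zero values, each for $O(uY)$ elements $\xi$.

Now repeat the dyadic count in the proof of convergence, using $\nu$ and counting points instead of orbits. By \eqref{nu}, Lemma \ref{gap} applies with $O(B^2)$ in place of $B$, and each $|\alpha(\lambda)|$, $\alpha\in\Delta^*$, lies in one of $O(n+\log B)$ dyadic intervals. Each $(B_\alpha)$ therefore contributes $O(n(\log B)^{r+1}/B)$. The terms with $\max_{\alpha\in\Delta^*}\nu(\alpha(\lambda))>B_0$ thus contribute $O(nB_0^{-1/2})$ in absolute value. All other terms belong to the finitely many orbits with $\max_{\alpha\in\Delta^*}|\Nm\alpha(\lambda)|\ll B_0^2$. Let $n\to\infty$, and then $B_0\to\infty$.
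\end{proof}

We next determine the exact dependence of $R_n$ on $n$. We use Section \ref{s5} with $\Z^N=P_\OO$ and $\Q^N=Q^\vee\otimes K$, paired by the trace. A point $z\in P_\OO\otimes\C$ is a pair $(z_1,z_2)$ of points of $V\otimes\C$. For $u\in K$ and $\gamma\in Q^\vee\otimes\Q$, its pairing with $u\gamma$ is $\ip\gamma{z[u]}$, where $z[u]=uz_1+u'z_2$. Put $[u,v]=uv'-u'v$. For two bases $A,B$ of one subspace of $Q^\vee\otimes\Q$, let
\[
\omega_{u,v}(A,B)=\frac{[u,v]^{|A|}}{\prod_{\alpha\in A}\ip\alpha{z[u]}\prod_{\beta\in B}\ip\beta{z[v]}}.
\]
The following reciprocity law has the shape of the coproduct of Aomoto polylogarithms \cite{BGSV}; compare also \cite{CRR}.

\begin{lem}\label{rec}
For $u,s,v\in K^\times$ we have
\[
\omega_{u,v}(A,B)=\sum_{I,J}\omega_{u,s}(I,\bar B)\,\omega_{s,v}(\bar A,J),
\]
where $I\subset A$ and $J\subset B$ together form a basis of the subspace. Here $\bar B$ is the projection of $B\setminus J$ to the span of $I$ along that of $J$, and $\bar A$ is the projection of $A\setminus I$ to the span of $J$ along that of $I$.
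\end{lem}

\begin{proof}
Treat $u,u',s,s',v,v'$ as independent variables. Put $x=[s,v]z[u]$ and $c=[u,v]z[s]$, so that $c-x=[u,s]z[v]$. For generic $c$, Lemma \ref{L2} applies to the forms $\ip\alpha x$ and $\ip\beta{c-x}$, regarded as functions of $x$ in the dual of the subspace. At the common zero of the forms indexed by $I$ and $J$, the remaining forms take the values $\ip{\bar\alpha}c$ and $\ip{\bar\beta}c$. Multiply the resulting identity by $([u,v][u,s][s,v])^{|A|}$.
\end{proof}

Let $\mathcal E$ be the space of sequences $n\mapsto\sum_{j\in\Z}P_j(n)\ep^{jn}$ on $\Z$, where the $P_j\in K[X]$ have degree at most $r$ and almost all vanish. Closed formulas of this shape for some rank-one sums at Fibonacci numbers were found by Haase and Nagel \cite{HN}. It is essential below that negative $n$ are included.

\begin{lem}\label{exp}
The numbers $a_n=(\ep^n-\ep^{-n})^{2\kappa+r}R_n$ agree, for all $n\in\Z\setminus\{0\}$, with one element of $\mathcal E$.
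\end{lem}

\begin{proof}
Let $A,B$ be bases of $V$ consisting of coroots. Use Lemma \ref{rec} with $(u,s,v)=(\ep^{j+1},\ep^j,1)$. The term with $I=\emptyset$ is $\omega_{\ep^j,1}(A,B)$, and $\omega_{1,1}(A,B)=0$. Sum over $j$, with the convention $\sum_{j=0}^{n-1}=-\sum_{j=n}^{-1}$ for $n<0$, and repeat the process with $(\bar A,J)$. For every $n\in\Z$ we obtain
\begin{equation}\label{nest}
\omega_{t,1}(A,B)=\sum_{(A_\nu,B_\nu)}\ \sum_{j_1=0}^{n-1}\sum_{j_2=0}^{j_1-1}\cdots\sum_{j_h=0}^{j_{h-1}-1}\ \prod_{\nu=1}^h\omega_{\ep^{j_\nu+1},\ep^{j_\nu}}(A_\nu,B_\nu).
\end{equation}
The first sum is finite and independent of $n$. In each term $A_\nu,B_\nu$ are bases of a non-zero subspace $V_\nu$, and $V=V_1\oplus\dots\oplus V_h$, so $h\le r$. By construction, $V_1+\dots+V_\nu$ is spanned by a subset of $A$, and $V_{\nu+1}+\dots+V_h$ by a subset of $B$. Hence the projections $\pi_\nu$ onto the $V_\nu$ satisfy $m_0\pi_\nu Q^\vee\subset Q^\vee$.

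The product in \eqref{nest} is $(\ep-\ep^{-1})^r$ times the simple fraction of $gl$. Here $l=(\ep A_\nu,B_\nu)_\nu$ is a fixed basis of $\Q^N$, and $g=\sum_\nu\ep^{j_\nu}\pi_\nu$ has determinant $1$ over $\Q$. The function $\chi$ attached to $\psi$ is the indicator function of a coset $y+\Lambda$, where $\Lambda$ is dual to $P_\OO$ and $m_1y\in\Lambda$. Since $g^{\pm1}-1\in m_1\mathrm{End}(Q^\vee)\otimes\OO$, we have $\chi\circ g=\chi$.

Take $\phi=(\phi_1,0)\in V\times V=\R^N$, where $\phi_1$ is orthogonal to no non-zero element of $P\otimes K$. Then $\phi$ lies on no rational hyperplane. The map $g^{-1}$ multiplies each component $\pi_\nu\phi$ by a positive number, so it preserves the signs of the coordinates of $\phi$ in the basis $l$. By \eqref{equi},
\[
\Psi^{(2\kappa)}(gl;\chi,\phi;z)=\Psi^{(2\kappa)}(l;\chi,\phi;{}^tgz).
\]
The right-hand side is a fixed polynomial in ${}^tgz$ divided by linear forms $\ip\gamma{z[\ep^j]}$, where $j=j_\nu$ or $j_\nu+1$, and $\gamma$ lies in a fixed finite set. Choose $\mu\in P$ orthogonal to none of these $\gamma$, and to no coroot. At $z=(\mu,0)$ the linear forms take the values $\ep^j\ip\gamma\mu$. So the Taylor coefficients at this point are Laurent polynomials in $\ep^{j_1},\dots,\ep^{j_h}$ over $K$.

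For all $n\in\Z$ we have $\sum_{j=0}^{n-1}j^a\ep^{bj}=Q(n)\ep^{bn}+c$ with $Q\in K[X]$, $\deg Q\le a+1$ and $c\in K$. Hence the iterated sums of these Taylor coefficients lie in $\mathcal E$. By Lemma \ref{L1} and \eqref{nest}, it follows that for $n\ne0$
\begin{equation}\label{Theta}
(t-t^{-1})^r\,\Psi^{(2\kappa)}((tA,B);\chi,\phi;z)=\frac{\Theta_n(z)}{\prod_{\alpha\in A}\ip\alpha{z[t]}\prod_{\beta\in B}\ip\beta{z[1]}},
\end{equation}
where $\Theta_n$ is a homogeneous polynomial of degree $2\kappa$ with coefficients in $\mathcal E$.

Now evaluate \eqref{Rsum} by Lemma \ref{L3}, with $2\kappa$ in place of $\kappa$. The vectors are $t\alpha^\vee$ and $\alpha^\vee$, each repeated $k_\alpha$ times, followed by those with $k_\alpha=0$. Every basis among them has the form $(tA,B)$. At the corresponding point $z$, the vectors $z[t]$ and $z[1]$ are linear functions of $\tau$ which do not depend on $n$. So the denominators in Lemma \ref{L3} and in \eqref{Theta} do not depend on $n$. Substituting
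\[
z_1=\frac{z[t]-t^{-1}z[1]}{t-t^{-1}},\qquad z_2=\frac{t\,z[1]-z[t]}{t-t^{-1}}
\]
in $\Theta_n$, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for $d=2$ and of Theorem \ref{T4}]
Write $a_n=\sum_jP_j(n)\ep^{jn}$ as in Lemma \ref{exp}. The $P_j$ are determined by the values at positive $n$. Put $Z=(2\pi\ii)^{-2\kappa}S_\OO(\kk,\psi)$. By Lemma \ref{limit} we have $a_n/(n\theta^n)\to Z$. Hence $P_j=0$ for $j>\kappa+r$, and
\[
P_{\kappa+r}(X)=ZX+c\qquad(Z,c\in K).
\]

Since $R_n=R_{-n}$ is rational, both $a_{-n}$ and the conjugate $a_n'$ equal $(-1)^ra_n$. From $a_n'=a_{-n}$ we see that conjugating the coefficients of $P_j(X)$ gives $P_j(-X)$. Thus $Z'=-Z$, that is, $Z\in\Q/\sqrt D$. This proves Theorem \ref{T3}.

From $a_{-n}=(-1)^ra_n$ we also get $P_j=0$ for $j<-\kappa-r$. The polynomial $\sum c_nX^n$ vanishes to order $r+1$ at $\ep^j$ for $-\kappa-r\le j<\kappa+r$, and it vanishes at $\theta$. Therefore
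\[
\sum_nc_na_n=Z\sum_nnc_n\theta^n=Z\,\theta^2\,\Pi(\theta),
\]
which is Theorem \ref{T4}.
\end{proof}

\end{document}
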